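\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\z}{\mathbf{0}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Proof of First-Passage Tightness\\ for Branching Random Walk on the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a branching random walk on $\{0,\dots,b-1\}^d$ with mutation rate one and branching rate $\log\rho$. Blanchet and Zhang proved that, for $\rho\in(1,e)$, the first passage time to a vertex at distance $m\le d/L$ lies within $O_\p(1)$ of the time at which the expected number of particles at that vertex equals one. We give a short, self-contained proof with the explicit constant $L=3(1-\log\rho)^{-4}$. It rests on one identity: as a function of the starting vertex, the square of the expected particle count is a multiple of the expected count at an earlier time. This reduces the second moment to the first. We also give short proofs of their results for $\rho>e$ and for $\rho\to1$.
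\end{abstract}

\section{Introduction}

How long does a replicating and mutating virus population take to produce a given genotype? Blanchet and Zhang \cite{BZ} study this question through a branching random walk on words of length $d$ in $b$ letters. Particles split at rate $\log\rho$ and change one letter at rate one. For $b=4$, each lineage follows the Jukes--Cantor model. The quantity of interest is the first time $\tau_{d,m}$ at which a particle occupies a fixed word at Hamming distance $m$ from the initial one.

\paragraph{Main contribution.}
Let $f_m(t)$ be the expected number of particles at the target at time $t$, and let $t_{d,m}$ solve $f_m(t)=1$. The main theorem of \cite{BZ}, Theorem~2 there, states that for $\rho\in(1,e)$,
\[
\tau_{d,m}=t_{d,m}+O_\p(1)\qquad\text{uniformly for }1\le m\le d/L_1,
\]
where $L_1$ is a large constant. Most of its proof goes into bounding the second moment of the number of particles at the target.

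We show that this bound follows from first moments. The sequence $k\mapsto f_k(s)$ is geometric, and its ratio increases from $0$ to $1$ with $s$. Its square is therefore proportional to $k\mapsto f_k(\sigma)$ for some $\sigma<s$. The branching property then evaluates the sum in the second moment exactly, in terms of three values of $f_m$ (Lemma~\ref{lem:square}). The whole proof then needs only monotonicity and convexity properties of the first moment.

\paragraph{Results by regime.}
\begin{enumerate}
\item \textbf{Slow branching, $\rho\in(1,e)$.} Theorem~\ref{thm:main} is the main theorem, with an explicit $L_1$.
\item \textbf{Fast branching, $\rho>e$.} Theorem~\ref{thm:fast} is \cite[Theorem~5]{BZ}.
\item \textbf{Ultra-slow branching, $\rho\to1$.} Theorem~\ref{thm:ultra} contains \cite[Theorem~8]{BZ}, and allows every $b$ and every $m$.
\end{enumerate}
The last two results are included for completeness. The proof of the first does not use them.

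\paragraph{Relation to prior work.}
The outline of our proof comes from \cite{BZ}: an occupation time for the lower bound, and a second moment followed by bootstrapping for the upper bound. There the second moment \cite[Proposition~24]{BZ} is expanded as a triple sum of binomial coefficients and estimated on three time ranges, with several auxiliary inequalities. None of these estimates is needed here.

The closest later argument is due to Zhang \cite[Lemma~3.3]{Z}. He shows that, with probability bounded below, any given vertex is hit by the antipodal time $t_{d,d}$. As outlined in \cite[Section~3.1]{Z}, the proof factors the second moment over coordinates and applies a uniform convexity bound to the result. So the use of product structure and convexity for this second moment precedes the present paper. That lemma does not give Theorem~\ref{thm:main}, which concerns the earlier time $t_{d,m}$. Lemma~\ref{lem:square} takes the place of the coordinate computation, and leaves no function to analyze other than the first moment itself. It is an analogue of the familiar fact that a squared Gaussian density is a multiple of a Gaussian density.

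Blanchet and Zhang \cite{BZ2} have since proved tightness for all $1\le m\le d$ in a random environment, with constant rates as a special case. That result is more general, and its proof is much longer. Product formulas for expected counts on the hypercube appear earlier in first-passage percolation \cite{FP,M}.

\paragraph{Organization of the paper.}
Section~\ref{sec:model} defines the model. Sections~\ref{sec:const} and~\ref{sec:ultra} state the results, and Section~\ref{sec:disc} discusses their limits. Appendices~\ref{app:prelim}--\ref{app:slow} contain the whole proof of the main theorem. Appendices~\ref{app:fast} and~\ref{app:ultra} treat the other two regimes.

\section{Model setup and notation}\label{sec:model}

Fix an integer $b\ge2$ and put $\lambda=\log\rho>0$. For $y\in\{0,\dots,b-1\}^d$, let $|y|$ be the number of nonzero coordinates. Particles behave independently. Each splits in two at rate $\lambda$, and at rate one jumps to a uniformly chosen one of its $(b-1)d$ neighbors. We start with one particle at a vertex $x$ with $|x|=m$. Let $N(t)$ be the number of particles at $\z$ at time $t$, and set
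\[
\tau_{d,m}=\inf\{t\ge0:N(t)>0\},\qquad f_m(t)=\E[N(t)].
\]
We write $\mu_u(y)$ for the expected number of particles at $y$ at time $u$.

Put $\beta=b/(b-1)$. Along a lineage the coordinates are independent, and each is resampled uniformly from all $b$ letters at rate $\beta/d$. At time $rd$, a coordinate thus shows its initial letter with probability $a(r)$, and any given other letter with probability $a(r)\gamma(r)$, where
\[
a(r)=\frac{1+(b-1)e^{-\beta r}}{b},\qquad \gamma(r)=\frac{1-e^{-\beta r}}{1+(b-1)e^{-\beta r}}.
\]
The mean population at time $t$ is $e^{\lambda t}$. Hence, with $h(r)=\lambda r+\log a(r)$,
\begin{equation}\label{eq:f}
f_m(t)=f_0(t)\,\gamma(t/d)^m,\qquad f_0(t)=e^{d\,h(t/d)}.
\end{equation}
The function $\gamma$ increases strictly from $0$ to $1$, and $\gamma(r)\le 1-e^{-\beta r}\le 2r$. In particular $f_m\le f_0$.

\paragraph{Notation.}
We write $\xi_{d,m}=O_\p(w_d)$ uniformly in a range of $m$ if, for every $\varepsilon>0$, there is $z$ such that $\p(|\xi_{d,m}|>zw_d)\le\varepsilon$ for all large $d$ and all $m$ in the range. We write $A\asymp B$ if $A=O(B)$ and $B=O(A)$.

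\section{The constant-\texorpdfstring{$\rho$}{rho} regime}\label{sec:const}

Written out, the first-moment equation $f_m(t)=1$ reads
\begin{equation}\label{eq:first}
\rho^tb^{-d}\big(1+(b-1)e^{-\beta t/d}\big)^{d-m}\big(1-e^{-\beta t/d}\big)^m=1.
\end{equation}

\subsection{The case \texorpdfstring{$\rho\in(1,e)$}{1<rho<e}}

The first moment is small up to a time $s_*$ of order $d$, and grows exponentially after it.

\begin{proposition}\label{prop:first}
Let $\rho\in(1,e)$. There are $r_*,c>0$, depending only on $b$ and $\rho$, such that the following hold for all $1\le m\le d$, with $s_*=r_*d$.
\begin{enumerate}[(i)]
\item $f_0(s)\le e^{-cs}$ for $0\le s\le s_*$, and $\gamma(s/d)>1-\lambda$ for $s\ge s_*$.
\item Equation \eqref{eq:first} has a unique positive solution $t_{d,m}$. It exceeds $s_*$, and $f_m(s)\le e^{-c(t_{d,m}-s)}$ for $s_*\le s\le t_{d,m}$.
\item If $m<d$, then $0<t_{d,m+1}-t_{d,m}\le K:=|\log(1-\lambda)|/c$.
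\item If $m\le(1-\lambda)^4d/2$, then $\log f_m$ is convex on the half-line $\{s:\gamma(s/d)\ge(1-\lambda)^2\}$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:main}
Let $b\ge2$, $\rho\in(1,e)$ and $L_1=3(1-\log\rho)^{-4}$. Then, uniformly for $1\le m\le d/L_1$ as $d\to\infty$,
\[
\tau_{d,m}=t_{d,m}+O_\p(1).
\]
\end{theorem}

The key step is the following identity, which holds for every $\rho$.

\begin{lemma}\label{lem:square}
For $s>0$, define $\sigma\in(0,s)$ by $\gamma(\sigma/d)=\gamma(s/d)^2$. Then for all $u\ge0$,
\[
\sum_y\mu_u(y)\,f_{|y|}(s)^2=f_m(s)^2\,\frac{f_m(\sigma+u)}{f_m(\sigma)}.
\]
\end{lemma}

When $s+u=t_{d,m}$, the left side measures the pairs of particles at the target whose lineages separated at time $u$. For $s\ge s_*$, log-convexity lets us replace $\sigma$ by $s$ on the right, which leaves just $f_m(s)$. For $s\le s_*$, the trivial bound $f_0(s)$ suffices. Both have bounded integrals by Proposition~\ref{prop:first}.

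\subsection{The case \texorpdfstring{$\rho>e$}{rho>e}}

Put $\kappa=\lambda-1>0$ and $D=(b-1)d$. Let $\bar t_m$ be the positive solution of
\begin{equation}\label{eq:fast}
e^{\kappa t}(t/D)^m=1.
\end{equation}
In terms of the Lambert function, $\bar t_m=mW(\kappa D/m)/\kappa$.

\begin{theorem}\label{thm:fast}
Let $b\ge2$, $\rho>e$ and $L>0$. Then $\tau_{d,m}=\bar t_m+O_\p(\log d)$, uniformly for $1\le m\le L\sqrt d/\log d$.
\end{theorem}

\section{The ultra-slow branching regime}\label{sec:ultra}

Now let $\lambda=\lambda(d)\to0$. Proposition~\ref{prop:first}(ii) still defines $t_{d,m}$.

\begin{theorem}\label{thm:ultra}
Let $b\ge2$, $\lambda\ge1/d$ and $\lambda\log d\to0$. Then, uniformly for $1\le m\le d$,
\[
\tau_{d,m}=t_{d,m}+\frac{\log\lambda}{\lambda}+O_\p(1/\lambda).
\]
\end{theorem}

In \cite{BZ}, $\lambda$ is assumed to be regularly varying of negative index, which implies $\lambda\log d\to0$.

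\section{Discussion and open questions}\label{sec:disc}

The restriction on $m$ in Theorem~\ref{thm:main} enters only through Proposition~\ref{prop:first}(iv). Lemma~\ref{lem:square} holds with any positive power in place of the square. It is natural to ask whether a power close to one gives an equally short proof for the full range of $m$ in \cite{BZ2}. The lemma uses that the transition kernel depends only on Hamming distance, so it does not apply as it stands to biased mutation. We do not address convergence in law of $\tau_{d,m}-t_{d,m}$, conjectured in \cite{BZ} for fixed $m$.

\appendix

\section{Preliminary facts}\label{app:prelim}

This appendix applies to every $\lambda>0$. Conditioning at time $u$ gives
\begin{equation}\label{eq:semi}
\sum_y\mu_u(y)\,f_{|y|}(s)=f_m(s+u).
\end{equation}
Two distinct particles separate at a unique split. Splits at site $y$ and time $u$ have mean intensity $\lambda\mu_u(y)\dd u$, and the two children evolve independently. Counting ordered pairs gives the standard many-to-two formula (see \cite{HR}):
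\begin{equation}\label{eq:two}
\E[N(t)^2]=f_m(t)+2\lambda\int_0^t\sum_y\mu_{t-s}(y)\,f_{|y|}(s)^2\dd s.
\end{equation}

\begin{lemma}\label{lem:occ}
For $t\ge0$, we have $\p(\tau_{d,m}\le t-1)\le e\int_0^tf_m(s)\dd s$.
\end{lemma}

\begin{proof}
Follow the first particle to reach $\z$, keeping one child at each split. By the strong Markov property, it stays at $\z$ for one unit of time with probability $e^{-1}$. Hence $\E\int_0^tN(s)\dd s\ge e^{-1}\p(\tau_{d,m}\le t-1)$.
\end{proof}

\begin{lemma}\label{lem:boot}
Let $n\ge1$ be an integer, and suppose that $\p(\tau_{d,k}\le S)\ge p>0$ for all $0\le k\le\min\{m+n^2,d\}$. Then
\[
\p\Big(\tau_{d,m}>S+\frac{\log n}{\lambda}\Big)\le\frac1{np}+\frac1{n\lambda}.
\]
The last term may be dropped if the hypothesis holds for all $0\le k\le d$.
\end{lemma}

\begin{proof}
Let $T=\lambda^{-1}\log n$. The expected number of mutations up to time $T$ is $\int_0^Te^{\lambda s}\dd s\le n/\lambda$. So, outside an event of probability at most $1/(n\lambda)$, all particles at time $T$ lie within distance $m+n^2$ of $\z$. Their descendants then reach $\z$ within a further time $S$ independently, each family with probability at least $p$.

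The population $V$ at time $T$ is geometric with mean $n$ \cite[Chapter~III]{AN}, so $\p(V=j)\le1/n$ for every $j\ge1$. Thus $\E[(1-p)^V]\le1/(np)$. If the hypothesis holds for all $k$, no exceptional event is needed.
\end{proof}

\section{Solving the first-moment equation}\label{app:first}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
Differentiation gives $h'=\lambda-1+\gamma$ and, with $\gamma$ evaluated at $s/d$,
\begin{equation}\label{eq:der}
(\log f_m)'(s)=\lambda-\Big(1-\frac md\Big)(1-\gamma)+\frac{m}{(b-1)d}\Big(\frac1\gamma-1\Big).
\end{equation}
Since $h(0)=0$ and $h'$ increases strictly from $\lambda-1<0$ to $\lambda>0$, the function $h$ is convex and has a negative minimum. Take $r_*$ slightly to the right of the minimizer, so that $h(r_*)<0<h'(r_*)$. Set $c=\min\{-h(r_*)/r_*,\,h'(r_*)\}$.

(i) By convexity, $h(r)\le-cr$ on $[0,r_*]$. For $r\ge r_*$ we have $h'(r)>0$, that is, $\gamma(r)>1-\lambda$.

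(ii) On $(0,s_*]$ we have $f_m\le f_0<1$. On $[s_*,\infty)$ we have $(\log f_m)'(s)\ge h'(s/d)\ge c$, by \eqref{eq:f} and since $\gamma$ increases. The claims follow.

(iii) We have $f_{m+1}(t_{d,m})=\gamma(t_{d,m}/d)\in(1-\lambda,1)$, and $(\log f_{m+1})'\ge c$ on $[s_*,\infty)$.

(iv) The derivative of the right side of \eqref{eq:der} with respect to $\gamma$ is
\[
1-\frac md-\frac{m}{(b-1)d\,\gamma^2}.
\]
Under the stated conditions, each subtracted term is at most $1/2$. So \eqref{eq:der} is nondecreasing in $\gamma$, and hence in $s$.
\end{proof}

\section{Proof for the slow branching case}\label{app:slow}

\subsection{First moment computation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, lower bound]
Since $m\ge1$, Proposition~\ref{prop:first}(i) gives $f_m(s)\le\gamma(s/d)f_0(s)\le(2s/d)e^{-cs}$ on $[0,s_*]$. Together with Proposition~\ref{prop:first}(ii) and Lemma~\ref{lem:occ}, this shows that for $z\ge0$,
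\[
\p(\tau_{d,m}\le t_{d,m}-z-1)\le e\Big(\frac{2}{c^2d}+\frac{e^{-cz}}{c}\Big).\qedhere
\]
\end{proof}

\subsection{Second moment computation}

\begin{proof}[Proof of Lemma~\ref{lem:square}]
By \eqref{eq:f} and the choice of $\sigma$, the ratio $f_k(s)^2/f_k(\sigma)$ does not depend on $k$. Therefore
\[
f_{|y|}(s)^2=\frac{f_m(s)^2}{f_m(\sigma)}\,f_{|y|}(\sigma)\qquad\text{for every }y.
\]
Multiply by $\mu_u(y)$, sum over $y$, and apply \eqref{eq:semi}.
\end{proof}

\begin{proposition}\label{prop:second}
Let $\rho\in(1,e)$ and $1\le m\le(1-\lambda)^4d/2$. Then $\p(\tau_{d,m}\le t_{d,m})\ge p:=(1+4\lambda/c)^{-1}$.
\end{proposition}

\begin{proof}
Write $t=t_{d,m}$ and $u=t-s$, and let $G(s)=\sum_y\mu_u(y)f_{|y|}(s)^2$ be the integrand in \eqref{eq:two}. For $s\le s_*$, bound one factor $f_{|y|}(s)$ by $f_0(s)$ and use \eqref{eq:semi}:
\[
G(s)\le f_0(s)f_m(t)=f_0(s)\le e^{-cs}.
\]
For $s_*\le s\le t$, we have $\gamma(\sigma/d)=\gamma(s/d)^2>(1-\lambda)^2$, so $\log f_m$ is convex on $[\sigma,\infty)$ by Proposition~\ref{prop:first}(iv). As $\sigma<s$, Lemma~\ref{lem:square} gives
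\[
G(s)=f_m(s)^2\,\frac{f_m(\sigma+u)}{f_m(\sigma)}\le f_m(s)^2\,\frac{f_m(s+u)}{f_m(s)}=f_m(s)\le e^{-c(t-s)}.
\]
Hence $\int_0^tG\le2/c$, and $\E[N(t)^2]\le1+4\lambda/c$. Since $\E[N(t)]=1$, the Cauchy--Schwarz inequality gives $\p(N(t)>0)\ge p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, upper bound]
Fix $n$. For large $d$, every $m\le d/L_1$ satisfies $m+n^2\le(1-\lambda)^4d/2$. By Propositions~\ref{prop:first}(iii) and~\ref{prop:second}, and since $\tau_{d,0}=0$, Lemma~\ref{lem:boot} applies with $S=t_{d,m}+Kn^2$. It yields
\[
\p\Big(\tau_{d,m}>t_{d,m}+Kn^2+\frac{\log n}{\lambda}\Big)\le\frac1n\Big(\frac1p+\frac1\lambda\Big).
\]
The constants $K$ and $p$ do not depend on $d$, $m$ or $n$, and $n$ is arbitrary.
\end{proof}

\section{Proof for the fast branching case}\label{app:fast}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Let $d$ be large, $1\le m\le2L\sqrt d/\log d$ and $t=\bar t_m$. The left side of \eqref{eq:fast} has logarithmic derivative at least $\kappa$. Evaluating it at $1$ and at $D$ gives $1<t<D$, and then $t\le\kappa^{-1}m\log D=O(\sqrt d)$. Replacing $m$ by $m+1$ multiplies its value at $t$ by $t/D\in(1/D,1)$. So $0<\bar t_{m+1}-\bar t_m\le\kappa^{-1}\log D$.

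\emph{Lower bound.} From $h'=\kappa+\gamma$ we get $h(r)\le\kappa r+r^2$. Also $a(r)\ge e^{-r}$ and $a(r)\gamma(r)\le r/(b-1)$. Hence, for $s\le t$,
\[
f_m(s)\le e^{\kappa s+(s^2+ms)/d}(s/D)^m=O(e^{-\kappa(t-s)}).
\]
Lemma~\ref{lem:occ} gives $\p(\tau_{d,m}\le t-z-1)=O(e^{-\kappa z})$.

\emph{Upper bound.} We use the barrier of \cite{BZ}. Call a lineage \emph{direct} if it ends at $\z$ and each of its mutations reduces the distance to $\z$. A particle at distance $k$ has on average
\[
e^{\lambda s}\cdot\frac{e^{-s}s^k}{k!}\cdot\frac{k!}{D^k}=e^{\kappa s}(s/D)^k
\]
direct descendants after time $s$. Let $Z$ count the direct lineages on $[0,t]$ whose $i$th mutation occurs no earlier than $(i-1)t/m$, for every $i$.

Given that the walk is direct, its mutation times are the order statistics of independent uniform variables $U_1,\dots,U_m$ on $[0,t)$. The timing condition says that, for every $j$, the $j$th smallest of the numbers $m-\lfloor mU_i/t\rfloor$ is at most $j$. Exactly $(m+1)^{m-1}$ sequences in $\{1,\dots,m\}^m$ have this property \cite{KW}. By \eqref{eq:fast}, $\E[Z]=(m+1)^{m-1}/m^m\ge1/m$.

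At time $t-s$, a lineage counted by $Z$ is at distance $k\ge ms/t-1$. A particle splitting off at that time therefore has on average at most $e^{\kappa s}(t/D)^{ms/t-1}=D/t$ direct descendants at time $t$. Counting pairs as in \eqref{eq:two} gives $\E[Z^2]\le(1+2\lambda D)\E[Z]$. Thus
\[
\p(\tau_{d,m}\le t)\ge\frac1{m(1+2\lambda D)}\ge d^{-2}.
\]

Let $Y_s$ count the particles at time $s$ whose lineage has never mutated. Then $\E[Y_s]=e^{\kappa s}$, and counting pairs gives $\E[Y_s^2]\le(1+2\lambda/\kappa)e^{2\kappa s}$. Take $s=\kappa^{-1}\log(2d^2)$. By the Paley--Zygmund inequality, $Y_s\ge d^2$ with probability bounded below. These particles sit at the starting vertex and evolve independently, so $\p(\tau_{d,m}\le t+s)$ is bounded below by a positive constant.

Finally, for $m\le L\sqrt d/\log d$ and fixed $n$, apply Lemma~\ref{lem:boot} with $S=\bar t_m+s+\kappa^{-1}n^2\log D$, and then take $n$ large.
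\end{proof}

\section{Proof for the ultra-slow branching case}\label{app:ultra}

\begin{proof}[Proof of Theorem~\ref{thm:ultra}]
Let $d$ be large. All constants depend only on $b$. Put
\[
s_0=d\log d,\qquad t=\lambda^{-1}(d\log b+\log\lambda),\qquad c_0=-\tfrac12\log a(1).
\]
The hypotheses give $t>s_0$. For $1\le r\le\log d$ we have $h(r)\le\lambda\log d+\log a(1)\le-c_0$, and convexity then gives $h(r)\le-c_0r$ on $[0,1]$. For $s\ge s_0$ we have $e^{-\beta s/d}\le1/d$. Consequently, uniformly for $0\le k\le d$,
\[
f_0(s)\le e^{-c_0\min\{s,d\}}\quad(s\le s_0),\qquad
f_k(s)\asymp b^{-d}e^{\lambda s}=\lambda e^{\lambda(s-t)}\quad(s\ge s_0).
\]
In particular $t_{d,m}+\lambda^{-1}\log\lambda=t+O(1/\lambda)$, so it suffices to show that $\tau_{d,m}=t+O_\p(1/\lambda)$.

\emph{Lower bound.} Use $f_m(s)\le(2s/d)f_0(s)$ on $[0,s_0]$. Lemma~\ref{lem:occ} then gives $\p(\tau_{d,m}\le t-z/\lambda-1)=O(1/d+e^{-z})$.

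\emph{Upper bound.} Let $0\le m\le d$, and set
\[
Z=\int_t^{t+1/\lambda}N(s)\dd s,\qquad A=\int_0^{t+1/\lambda}f_0(s)\dd s.
\]
Then $\E[Z]\asymp1$ and $A=O(1)$. Let $s\le s'\le t+1/\lambda$. Given a particle at time $s$, a particle at time $s'$ either descends from it or separated from it at some time $u<s$. Using $f_{|y|}\le f_0$ and \eqref{eq:semi},
\begin{align*}
\E[N(s)N(s')]&=f_m(s)f_0(s'-s)+2\lambda\int_0^s\sum_y\mu_u(y)f_{|y|}(s-u)f_{|y|}(s'-u)\dd u\\
&\le f_m(s)\big(f_0(s'-s)+2\lambda A\big).
\end{align*}
Integrating gives $\E[Z^2]\le6A\,\E[Z]$. So $\p(\tau_{d,m}\le t+1/\lambda)\ge\E[Z]/(6A)\ge p_0$ for a constant $p_0>0$ and every $0\le m\le d$. By the last part of Lemma~\ref{lem:boot},
\[
\p\Big(\tau_{d,m}>t+\frac{1+\log n}{\lambda}\Big)\le\frac1{np_0}\qquad\text{for every }n\ge1.\qedhere
\]
\end{proof}

\end{document}
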